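\documentclass[final]{elsarticle}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{property}{Property}
\newtheorem{corollary}{Corollary}

\begin{document}
\begin{frontmatter}

\title{Area versus Crossing Resolution in Drawings of IC-planar Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A drawing is \emph{IC-planar} if each edge has at most one crossing and the crossed edges form a matching. Brandenburg, Didimo, Evans, Kindermann, Liotta, and Montecchiani proved that a graph with such a drawing can be redrawn with straight-line edges, either in quadratic area or with right angle crossings. They asked whether polynomial area and large crossing angles can be obtained together. We determine the whole trade-off. For $n$ vertices, $k$ crossings, and any $\theta\in(0,\pi/2]$, the worst-case area of an IC-planar straight-line grid drawing with all crossing angles at least $\theta$ is $\Theta(n^2)\cdot 2^{\Theta(\theta k)}$. The upper bound is constructive and includes exact right angles. The lower bound holds for every embedding, and even for all 1-planar and all right angle crossing drawings. Hence the best angle that can be guaranteed is $\Theta(1/n)$ in quadratic area and $\Theta(\log n/n)$ in polynomial area.
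\end{abstract}

\end{frontmatter}

\section{Introduction}\label{se:introduction}

A drawing of a non-planar graph is easier to read when its edges are straight, have few crossings, and cross at large angles~\cite{heh}. It should also fit on a small grid, so that its vertices can be told apart. How far these requirements can be met together is a recurring question in graph drawing beyond planarity; see~\cite{dlm} for a survey. Two central notions are \emph{1-planar} drawings, with at most one crossing on each edge, and \emph{RAC} drawings, in which crossing edges are perpendicular~\cite{del}. More generally, the \emph{crossing resolution} of a drawing is its smallest crossing angle. Its trade-offs with the area and the number of bends were studied by Di Giacomo \emph{et al.}~\cite{ddlm}.

The \emph{IC-planar} graphs~\cite{a} have 1-planar drawings whose crossed edges form a matching. Brandenburg \emph{et al.}~\cite{bdeklm} proved that each of them has an IC-planar straight-line RAC drawing on a grid. Their theorem gives no explicit bound on the size of the grid, and they exhibit embeddings whose RAC drawings need exponential area. They also obtain quadratic area when the angles are unconstrained; integrality then guarantees crossing resolution $\Omega(1/n^2)$. Their first open problem asks for polynomial area together with good crossing resolution.

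Later work reached small area by bending the edges. Liotta and Montecchiani~\cite{lm} gave RAC drawings of IC-planar graphs in quadratic area with two bends per edge. Chaplick \emph{et al.}~\cite{clwz} reduced this to one bend, for the larger class of NIC-planar graphs. They also made the straight-line algorithm of~\cite{bdeklm} preserve any embedding that can be drawn with straight lines. Without bends, some NIC-planar graphs have no RAC drawing~\cite{bbhnr}.

\smallskip\noindent{\bf Our Contribution.}
We determine how the area of straight-line drawings depends on the number $n$ of vertices, the number $k\le n/4$ of crossings, and the crossing resolution $\theta$.

\begin{itemize}
\item Every IC-plane graph has an IC-planar straight-line grid drawing with crossing resolution at least $\theta$ whose width and height are $O(n)\cdot2^{O(\theta k)}$. We prove this for $\theta\le1/4$ (Theorem~\ref{th:small}) and for $\theta=\pi/2$ (Theorem~\ref{th:rac}), which covers all angles. The drawings are computed in polynomial time.

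\item Some IC-plane graphs require area $\Omega(n^2)\cdot2^{\Omega(\theta k)}$ (Theorem~\ref{th:lower}). No embedding is prescribed. The bound applies to all straight-line grid drawings in which no edge crosses more than a constant number of edges with a common endpoint.
\end{itemize}

The bounds match up to a constant factor and the constant in the exponent (Corollary~\ref{co:main}). In the worst case, quadratic area is attainable exactly when $\theta k=O(1)$, and polynomial area exactly when $\theta k=O(\log n)$. For a constant angle, the problem of~\cite{bdeklm} thus has a negative answer when edges have a bounded number of crossings. If they may have arbitrarily many, a positive answer for some constant angle follows from known results on track layouts, as we note after Corollary~\ref{co:main}.

Our algorithms build on the shift method of de Fraysseix, Pach, and Pollack~\cite{dpp,cp}, which also underlies the algorithms in~\cite{abk,bdeklm,clwz}, and on the cones and face weights of Schnyder drawings~\cite{s,f,br}. The difficulty is that the shifts which open the angle at one crossing may flatten the crossings drawn before. Our main tool is a new ordering of the vertices that prevents this.

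Section~\ref{se:preliminaries} fixes the terminology, and Section~\ref{se:ordering} constructs the ordering. Sections~\ref{se:small} and~\ref{se:rac} contain the two algorithms, and Section~\ref{se:lower} contains the lower bound. Section~\ref{se:open} lists open problems.

\section{Preliminaries}\label{se:preliminaries}

Graphs are simple. In a drawing, the vertices are distinct points and no edge passes through a vertex. An \emph{IC-plane} graph is a graph together with an IC-planar embedding. In a \emph{grid drawing} the vertices have integer coordinates, and the \emph{area} is that of the bounding box. Crossing angles are measured in $(0,\pi/2]$.

A \emph{skeleton} is a plane graph in which the outer face is bounded by a 3-cycle and each inner face by a 3-cycle or a chordless 4-cycle, and in which the latter faces are pairwise vertex-disjoint. We call these faces \emph{kites}. Note that the diagonals of a kite are not edges of the skeleton. A skeleton is \emph{rooted} if its outer vertices are named $l,r,t$ counterclockwise, so that no kite contains both $l$ and $r$. Every skeleton can be rooted, since at most one outer edge lies on a kite.

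A placement of the vertices of a skeleton is a \emph{convex drawing} if every inner face is a strictly convex polygon with the orientation given by the embedding. It is well known that this local condition implies planarity (see, e.g.,~\cite{dlpt}): the winding numbers of the inner faces add up to that of the outer triangle, so the faces tile it. The next lemma is a variant of the augmentation in~\cite{bdeklm}. As there, uncrossed edges may be rerouted.

\begin{lemma}\label{le:skeleton}
Let $G$ be an IC-plane graph with $n$ vertices and $k$ crossings. There is a skeleton with $O(n)$ vertices and $k$ kites, none containing an outer vertex, that becomes a supergraph of $G$ when the diagonals of its kites are added.
\end{lemma}
\begin{proof}
Around each crossing, draw a 4-cycle through the four endpoints that closely follows the two crossing edges. If an edge of this cycle was already present, delete its old copy, which is uncrossed. Then delete the crossing edges. This creates the kites. Add a surrounding triangle, and connect the components by paths of length two through new vertices. In each inner face other than a kite, insert a cycle with one new vertex for each edge of the boundary walk, join this vertex to both endpoints of that edge, and triangulate the interior of the new cycle.
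\end{proof}

A convex drawing of this skeleton yields an IC-planar straight-line drawing of $G$. It thus remains to control the angle between the diagonals of each kite.

Besides $x$ and $y$, we use the coordinates $\xi=(x-y)/2$ and $\eta=(x+y)/2$. A \emph{frame} of \emph{size} $s>0$ is a triangle
\[
F=\{\xi\ge\xi_0,\ \eta\le\eta_0,\ y\ge y_0\},\qquad \eta_0-\xi_0-y_0=s .
\]
It is a translate of the triangle with corners $(-s,0),(s,0),(0,s)$. Its \emph{axis} is the vertical line through its top corner. A triple $(u,v,p)$ of points is \emph{admissible} for $F$ if
\[
\xi(u)\le\xi_0,\ \ y(u)\le y_0;\qquad
\eta(v)\ge\eta_0,\ \ y(v)\le y_0;\qquad
\xi(p)\le\xi_0,\ \ \eta(p)\ge\eta_0 .
\]
Such a triple is also admissible for every frame contained in $F$.

\begin{lemma}\label{le:frame}
Let $(u,v,p)$ be admissible for a frame $F$.
\begin{enumerate}[label=(\alph*)]
\item The triangle $(u,v,p)$ is counterclockwise and contains $F$.
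\item Let $a$ lie strictly below the line $uv$, with $\xi(u)\le\xi(a)\le\xi(v)$ and $\eta(u)\le\eta(a)\le\eta(v)$. Then $(u,a,v,p)$ is a strictly convex counterclockwise quadrilateral.
\end{enumerate}
\end{lemma}
\begin{proof}
The barycentric coordinates of $u,v,p$ with respect to the left, right, and top corners of $F$ form a matrix with row sums $1$ and non-positive off-diagonal entries. Such a matrix has a positive determinant and a non-negative inverse, which gives (a).

In (b), the points $a$ and $p$ lie on opposite sides of the line $uv$, so both are extreme points of the set $\{u,a,v,p\}$. The point $u$ is extreme because it minimizes $\eta$, and only $a$ can tie with it. Likewise $v$ maximizes $\xi$ and is extreme.
\end{proof}

\section{An ordering for skeletons}\label{se:ordering}

As in a canonical ordering~\cite{dpp,k}, we build a rooted skeleton from its \emph{base edge} $(l,r)$. The current graph always consists of everything in the region bounded by the base edge and a simple path from $l$ to $r$. This path is the \emph{contour}, and we read it from left to right. Initially it is the base edge itself.

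A \emph{step} takes a subpath $z_0,\dots,z_h$ of the contour, with $h\ge1$, and adds a vertex $p$ together with everything inside the cycle $p,z_0,\dots,z_h$. The vertices $z_1,\dots,z_{h-1}$ are \emph{covered} by $p$, which replaces them on the contour. The last step adds $t$. Edges at $p$ divide the new region into \emph{cells}, which are triangles $(z_i,z_{i+1},p)$ or quadrilaterals $(z_i,z_{i+1},z_{i+2},p)$. We call $p$ the \emph{top} of the cell, and its two neighbors on the boundary of the cell the left and right \emph{lower corners}. There are five types of cells.
\begin{itemize}
\item A \emph{cap} is a triangle $(u,v,p)$ such that $(u,v)$ is a side of a kite lying outside it.
\item A \emph{hole} is a triangle $(u,v,p)$ such that $(u,v)$ is a side of a kite lying inside it.
\item A \emph{kite cell} is a kite $(b,a,c,p)$.
\item A \emph{dart} is a quadrilateral $(b,a,c,p)$ that contains a kite $(b,a,c,d)$ with $d\ne p$.
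\item A \emph{plain cell} is a triangular face that is not a cap.
\end{itemize}
The \emph{content} of a cap or hole is the triangle with its interior. The content of a dart is the triangle $b,c,p$ with its interior, after adding the diagonal $(b,c)$. Each content is a skeleton. We root the content of a cap or dart at its lower corners and its top; its vertices $l$ and $r$ then lie on none of its kites.

\begin{lemma}\label{le:order}
For every rooted skeleton with $k$ kites, one can find in polynomial time a sequence of steps such that the following conditions hold.
\begin{enumerate}[label={\bfseries (c\arabic*)}]
\item\label{c1} Every cap and every hole has a lower corner that is covered by its top. Two non-plain cells of one step share no lower corner.
\item\label{c2} In every kite cell or dart $(b,a,c,p)$, the lower corners can be named so that $c$ is added after $a$, and either (i) $p$ covers $c$, or (ii) the cell is a kite cell, and $p,c$ are the lower corners of a later cap whose top covers both.
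\item\label{c3} If the construction is applied recursively to all contents, with any rooting for the holes, at most $2k$ non-plain cells arise in total.
\end{enumerate}
\end{lemma}
\begin{proof}
We find the steps in reverse order, by removing vertices from the contour, which is initially $l,t,r$. A vertex of the current graph is \emph{exposed} if it is on the contour, and \emph{hidden} otherwise. A kite is \emph{live} if it is a face of the current graph. We maintain the following invariant.
\begin{quote}
(I) A live kite has at most two exposed vertices. If it has two, they are consecutive on the contour.
\end{quote}

Let $p$ be exposed. An edge $(p,w)$ that is not on the contour is a \emph{link} of $p$ in two cases. In the first, $w$ is exposed; the \emph{end} of the link is $w$, and its \emph{curve} is the edge. In the second, $w$ is a hidden vertex of a live kite $K\not\ni p$ that has an exposed vertex. Then the end is the exposed vertex of $K$ nearest to $p$ along the contour, and the curve continues from $w$ through the interior of $K$ to the end.

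A link points left or right according to the position of its end. It \emph{encloses} the closed region between its curve and the contour. By (I), the curve of a link of $p$ meets a live kite containing $p$ only in $p$. A link of $p$ is \emph{short} if its end $q$ is next to $p$ on the contour. Its curve then passes through a kite $K\ni q$. A short link is \emph{harmless} if $q$ is the only exposed vertex of $K$ and some link of $q$ encloses $K$.

After a kite cell or dart $(b,a,c,p)$ has been removed, its vertex $a$ is \emph{protected} as long as $b$ and $c$ are both present. During this time $b,a,c$ are consecutive on the contour and lie on no live kite, and $b,c$ are non-adjacent and unprotected. An exposed vertex other than $l$ and $r$ is \emph{removable} if it is unprotected and all its links are harmless.

\smallskip\noindent{\bfseries A removable vertex exists.}
Suppose that there is none, although the contour is not yet the base edge. For each unprotected exposed vertex, choose a link that is not harmless; for $l$ and $r$, choose the base edge. Among these vertices there are two successive ones, $p$ and then $q$, whose links point right and left, respectively. Let $p'$ and $q'$ be the ends of these links.

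Suppose that $p'$ is to the right of $q$ and $q'$ is to the left of $p$. Then the two curves meet, which is possible only if they pass through the same kite. This kite has the non-consecutive exposed vertices $q'$ and $p'$, contrary to (I). If a protected vertex lies between $p$ and $q$, then neither link can end in this vertex, in $p$, or in $q$, so we are in the case just excluded. Hence $p$ and $q$ are consecutive, and by symmetry $p'=q$.

If also $q'=p$, the two curves meet only in $p$ and $q$, and by symmetry we may assume that the link of $q$ encloses the curve of $p$. If $q'\ne p$, then the link of $q$ encloses $p$ and its curve avoids $p$. In both cases it encloses the kite $K\ni q$ through which the link of $p$ passes. Neither $p$ nor the right neighbor of $q$ lies on $K$, so $q$ is the only exposed vertex of $K$. Thus the link of $p$ is harmless, a contradiction.

\smallskip\noindent{\bfseries Removing a vertex.}
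Let $p$ be removable. Its only exposed neighbors are its two contour neighbors. Moreover:
\begin{quote}
($\ast$) If $p$ has a hidden neighbor on a live kite $K\not\ni p$, then either $K$ has no exposed vertex, or it has exactly one, which is the end of a harmless link of $p$.
\end{quote}
Let $K\not\ni p$ be a live kite with at least two neighbors of $p$. By (I), one of them is hidden, so ($\ast$) applies. Let $(p,u)$ and $(p,v)$ be the leftmost and the rightmost edge from $p$ to $K$. Together with the side or diagonal $(u,v)$ of $K$, they bound a closed region, the \emph{lens} of $K$. It contains all edges from $p$ to $K$, and the vertices in its interior are hidden. The boundaries of two lenses meet only in $p$, so two lenses are nested or have disjoint interiors.

Each maximal lens gives a cell. It is a cap or a hole if $(u,v)$ is a side. If $(u,v)$ is a diagonal, we add the other half of $K$ and obtain a dart. The remaining faces at $p$ are plain cells and at most one kite cell. The vertex $a$ of a kite cell or dart is not adjacent to $p$, so it is hidden by (I) or by ($\ast$), respectively. Since kites are disjoint, the lower boundaries of the cells form a simple path $z_0,\dots,z_h$ whose interior vertices are hidden. We remove $p$ and the interiors of the cells, and this path becomes part of the contour. Condition~\ref{c1} follows from ($\ast$) and the disjointness of the kites.

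To check (I), let $K$ stay live and gain an exposed vertex. By ($\ast$), all its exposed vertices are now former neighbors of $p$. If there are at least two, then $K$ had a lens. As $K$ stays live, this lens was maximal and a cap. Its lower corners are the only exposed vertices of $K$, and they are consecutive.

\smallskip\noindent{\bfseries The end of a harmless link waits.}
Suppose that the removed vertex $p$ had a harmless link with end $q$ on a kite $K$, say with $p$ to the left of $q$. The lens of $K$ has the exposed lower corner $q$, so it is maximal. Assume that it is not a hole. After the step, the left neighbor of $q$ lies on $K$. We claim that $q$ is not removed while this remains so.

Before the step, let $(q,w)$ be a link that encloses $K$. It points left, as $p$ has a hidden neighbor on $K$. As long as $q$ and $w$ are present, it remains a link that points left and whose end is not on $K$. This is clear once $w$ is exposed. While $w$ is hidden, ($\ast$) shows that its kite can be affected only by removing one of its exposed vertices or a contour neighbor of one, hence only by steps to the left of $q$; and if the kite ceases to be live, its remaining vertices become exposed. So, while the left neighbor of $q$ lies on $K$, this link is not short and $q$ is not removable, provided that $w$ is still present.

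Because of the edge $(q,w)$, the vertex $w$ is not removable either. It could only disappear in the interior of a lens. Its exposed neighbor $q$ would be a lower corner, so this would be a lens of $K$. By ($\ast$), this is impossible after the step at $p$, when $K$ has two exposed vertices or is no longer live. Suppose that it happens in the step at $p$. Then the kite of $w$ lies in the lens, and its exposed vertex is $p$. So the curve of $(q,w)$ runs from $q$ to $p$ through the interior of the lens. It does not enclose the other lower corner, which is a vertex of $K$. This contradiction proves the claim.

If the lens gave a dart, then $q$ is a lower corner of the dart and its new left neighbor is the vertex $a$. If it gave a cap, then the left neighbor of $q$ is removed before $q$. That step turns $K$ into a kite cell with lower corner $q$, and its vertex $a$ becomes the left neighbor of $q$. In both cases, $q$ is not removed before $a$.

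\smallskip\noindent{\bfseries Conditions~\ref{c2} and~\ref{c3}.}
Consider a kite cell or dart, with top $p$ and kite $K$. Suppose first that a vertex of $K$ was the end of a harmless link of $p$ or of a vertex removed earlier, or that $K$ contains $t$ and one of $l,r$. Call that end, or that vertex among $l,r$, the corner $b$. It is not removed before $a$, so by protection $c$ is removed before $a$. By (I) or ($\ast$), the vertex $c$ is hidden until $p$ is removed. This gives (i).

Otherwise, let $c$ be the lower corner that is removed first; again it is removed before $a$. By ($\ast$), for a dart the kite $K$ had no exposed vertex before the step. For a kite cell, either $p$ was its only exposed vertex, or $p$ and one lower corner were exposed simultaneously, as the lower corners of a cap. Thus (i) or (ii) holds.

Finally, a kite occurs as a kite cell at most once in the recursion. It also gives rise to at most one cap, hole, or dart. Indeed, after a dart it is a kite of no remaining skeleton. After a cap it has two exposed vertices, and the same holds from the start in the content of a hole. A kite with two exposed vertices has no lens and lies in no lens. This proves~\ref{c3}.
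\end{proof}

\section{Drawings with small crossing angles}\label{se:small}

We first describe the part that our two algorithms share.

\smallskip\noindent{\bfseries The shift method with frames.}
Let $H$ be a rooted skeleton with the steps of Lemma~\ref{le:order}. Each vertex $v$ has a \emph{margin} $m(v)\ge0$, where $m(l)=m(r)=m(t)=0$. Everything drawn so far is \emph{attached} to a contour vertex and shifts with it. To \emph{stretch} a contour edge by $w\ge0$ means to translate by $(2w,0)$ its right endpoint, all contour vertices after it, and everything attached to them. This increases their $\xi$ and $\eta$ by $w$. We start with $l=r=(0,0)$. If $\sigma$ is the total stretch so far, then $r=(2\sigma,0)$. Each contour edge $(u,v)$, with $u$ on the left, will satisfy
\begin{equation}\label{eq:contour}
\xi(v)-\xi(u)\ge m(u)+2m(v),\qquad \eta(v)-\eta(u)\ge 2m(u)+m(v).
\end{equation}
A step with top $p$ and path $z_0,\dots,z_h$ proceeds as follows.
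\begin{enumerate}[label=(S\arabic*)]
\item Stretch the lower edges of each cell by a positive total amount, the \emph{weight} of the cell.
\item Give each cell, with left and right lower corners $u$ and $v$, the frame
\[
\big\{\xi\ge\xi(u)+m(u),\ \ \eta\le\eta(v)-m(v),\ \ y\ge\max\{y(u)+m(u),\,y(v)+m(v)\}\big\}.
\]
By~\eqref{eq:contour}, its size is at least the weight of the cell.
\item Place $p$ so that $\xi(p)+m(p)=\xi(z_0)+m(z_0)$ and $\eta(p)-m(p)=\eta(z_h)-m(z_h)$. Attach to $p$ the new frames, whatever is drawn in them, and the covered vertices with their attachments. As an exception, the vertex $a$ of a kite cell may instead be attached to a lower corner of that cell which stays on the contour.
\item Stretch both new contour edges by $3m(p)$. This restores~\eqref{eq:contour}.
\end{enumerate}
Every contour vertex $v$ satisfies $0\le\xi(v),\eta(v)\le\sigma$ and $0\le y(v)\le\sigma-m(v)$. At the end, $l,r,t$ are the corners of a frame of size $\sigma$, the \emph{outer frame}.

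\begin{property}\label{pr:safe}
In the final placement, replace $(l,r,t)$ by any triple that is admissible for the outer frame, and move each other vertex $v$ by a distance of at most $m(v)$. Then the lower corners and the top of every cell are admissible for the frame of that cell.
\end{property}
\begin{proof}
By~\eqref{eq:contour}, the values $\xi+m$ and $\eta-m$ do not decrease along the contour. So after (S3), each admissibility inequality for a vertex $v$ holds with slack at least $m(v)$. Reattaching never reverses the left-to-right order of two objects and never separates objects attached to the same vertex. Hence later stretches keep the top fixed relative to the frame, move the left corner only to the left, and move the right corner only to the right. No slack decreases, and the same holds when $l,r,t$ are replaced. Finally, a move by distance $m(v)$ changes each of $\xi,\eta,y$ by at most $m(v)$.
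\end{proof}

\smallskip\noindent{\bfseries Choosing the weights.}
In the rest of this section all margins are zero. Fix $0<\varepsilon\le1/2$, and let $\|\delta\|=\max\{|\xi(\delta)|,|\eta(\delta)|,|y(\delta)|\}$ for a vector $\delta$. In this norm, a frame of size $s$ has diameter $s$. A convex kite is \emph{fat} if it has a diagonal $\delta$ and contains a frame of size at least $\varepsilon\|\delta\|$.

A \emph{module} of size $s$ for a skeleton is a placement of its inner vertices in a frame of size $s$ with two properties. First, these vertices and the corners of the frame have integer $\xi$ and $\eta$. Second, for every admissible placement of the outer vertices, the drawing is convex and all kites with at most one outer vertex are fat. The linear map that cyclically permutes $(\xi,-\eta,y)$ preserves orientation, integrality, frames, and the norm, and it permutes the three roles in an admissible triple. A module for one rooting therefore gives a module for each counterclockwise naming of the outer vertices.

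\begin{lemma}\label{le:module}
A skeleton with $n$ vertices and $k$ kites has a module of size at most $3n(1+2\varepsilon)^{2k}$.
\end{lemma}
\begin{proof}
Root the skeleton and apply Lemma~\ref{le:order}. The contents have fewer vertices, so we first construct their modules recursively. The \emph{base weight} of a cell is the size of the module of its content, or $1$ for a plain cell or kite cell. Initialize a \emph{budget} $Z$ with the sum of all base weights, including those of future steps.

We run (S1)--(S4), treating the cells of a step one at a time and its kite cell last. A plain cell or cap receives its base weight. A hole, dart, or kite cell receives its base weight plus an \emph{extra weight} $w=\lceil2\varepsilon Z\rceil$, after which $w$ is added to the budget. With $Z$ denoting the budget before this addition, we have
\begin{equation}\label{eq:extra}
w\ge\varepsilon(Z+w).
\end{equation}
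In a quadrilateral cell, named as in~\ref{c2}, we stretch only $(b,a)$. In case (ii) we attach $a$ to $c$. We translate the module of each content so that its frame and the frame of the cell have the same top corner. All values of $\xi$ and $\eta$ are integers.

Now place the outer vertices admissibly. By Property~\ref{pr:safe}, the plain cells are correctly oriented and the guarantees of all recursive modules apply. It remains to prove convexity for the kites of kite cells and darts, and fatness for these kites and the kites of holes, whenever they have at most one outer vertex.

For convexity, assume by symmetry that $b$ is the left corner. Since $c$ was added after $a$, the contour edge $(a,c)$ was created with slope $+1$. No stretch ever separates $a$ from $c$. Hence $\xi(b)<\xi(a)=\xi(c)$ and $\eta(b)\le\eta(a)<\eta(c)$, so $a$ lies strictly below the line $bc$. For a kite cell, Lemma~\ref{le:frame}(b) applies directly. For a dart, apply it to the frame with top corner $d$ whose base lies on the base of the frame of the cell.

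Consider the kite of a hole or dart with lower corners $u,v$ and extra weight $w$. It has a vertex $d$ in the module, at height at least $w$ above the base of the frame of the cell. By Lemma~\ref{le:frame}(a), the triangle $(u,v,d)$, and hence the kite, contains a frame of size $w$. One diagonal joins a vertex of the module to a covered vertex: a lower corner for a hole, by~\ref{c1}, and $a$ for a dart. Both endpoints are attached to $p$, so this diagonal never changes. When it is created, it lies in the frame $\{\xi\ge\xi(u),\ \eta\le\eta(v),\ y\ge0\}$. The size of this frame is not affected by the other cells of the step and is at most $Z+w$. By~\eqref{eq:extra}, the kite is fat.

A kite cell contains its frame, whose size is at least $w$. Suppose that $p\ne t$. At the end of the step, the diagonal $(a,p)$ has norm at most $\sigma$. In case (i) it never changes. In case (ii) it is stretched exactly once more, by the base weight of the later cap, after which both endpoints are attached to the top of that cap. That base weight is already part of $Z$. So the final norm is at most $Z+w$, and the kite is fat. If $p=t$ and the kite has no other outer vertex, we use the diagonal $(b,c)$, whose norm is at most $\sigma\le Z+w$.

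To bound the size, let $\nu$ be the number of non-plain cells in the whole recursion, and let $f$ be the number of plain cells and kite cells. Each extra weight changes the budget from $Z$ to at most $(1+2\varepsilon)(Z+1)$. By induction the size is at most $(1+2\varepsilon)^\nu(f+\nu)$. Finally, $f\le2n$ and $\nu\le2k\le n$.
\end{proof}

\begin{theorem}\label{th:small}
Let $G$ be an IC-plane graph with $n$ vertices and $k$ crossings, and let $0<\theta\le1/4$. One can compute in polynomial time an IC-planar straight-line grid drawing of $G$ with crossing resolution at least $\theta$ whose width and height are $O(ne^{8\theta k})$.
\end{theorem}
\begin{proof}
Apply Lemma~\ref{le:module} with $\varepsilon=2\theta$ to the skeleton of Lemma~\ref{le:skeleton}, and put the outer vertices at the corners of the frame. This is a convex grid drawing of the claimed size, and all its kites are fat. Let a kite have a diagonal $\delta$ and contain a frame of size $w\ge\varepsilon\|\delta\|$, and let $\varphi$ be its crossing angle. Perpendicular to its other diagonal, the kite has width $|\delta|\sin\varphi$, where $|\delta|\le2\|\delta\|$ is the Euclidean length. The frame has width at least $w$ in every direction. Hence $\varphi\ge\sin\varphi\ge\varepsilon/2=\theta$.
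\end{proof}

\section{Drawings with right angle crossings}\label{se:rac}

Let $H_0$ be the skeleton of Lemma~\ref{le:skeleton}; in this section, $n$ is its number of vertices. We first draw $H_0$ so that each kite has a vertical diagonal and each vertex has room to move. We then scale the drawing horizontally and use this room to make the angles exact. Set $m(v)=n$ if $v$ lies on a kite of $H_0$, and $m(v)=1$ otherwise. When we run the shift method on a skeleton, its three outer vertices count as having margin zero in that run.

Let $H$ be $H_0$ or one of the rooted contents in the recursion. Apply Lemma~\ref{le:order} to $H$, and recursively to the contents of caps and darts only. Let $H^\circ$ be obtained from $H$ by deleting the interiors of all holes that arise. A drawn hole is \emph{skew} if the $x$-coordinates of its three vertices differ pairwise by at least $n$, and that of its top is not the middle one.

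An \emph{upright module} for $H$ is a placement of the inner vertices of $H^\circ$ in a frame $F$, with the following guarantee. Let $(l,r,t)$ be any admissible triple in which each of $l,r$ that lies on a kite of $H$ is at most $2n$ below the base of $F$. Then:
\begin{enumerate}[label=(U\arabic*)]
\item The drawing of $H^\circ$ is convex, and it stays convex if each inner vertex $v$ is moved by a distance of at most $m(v)$.
\item Every kite of $H^\circ$ not containing $t$ has a vertical diagonal, and every hole whose top is not $t$ is skew. If $t$ is on the axis of $F$, this holds for all kites of $H^\circ$ and all holes.
\end{enumerate}

\begin{lemma}\label{le:upright}
The skeleton $H$ has an upright module. If $H$ is $H_0$ or the content of a hole, its size is at most $459^\nu(8+30\nu)\,n$, where $\nu$ is the number of non-plain cells that arise in the definition of $H^\circ$.
\end{lemma}
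\begin{proof}
Construct upright modules for the caps and darts recursively. The base weight of such a cell is the size of its module, and that of any other cell is $1$. Initialize the budget $Z$ with the sum of the base weights plus $6m(p)$ for each step with top $p$. Every stretch other than a base weight or a stretch of (S4) is added to the budget when it is made. So $\sigma$, together with the unused part of the initial budget, never exceeds $Z$.

In (S1), each triangular cell receives its base weight. The quadrilateral cells are treated one at a time, the kite cell last. Both lower edges of such a cell are stretched by the current budget, which thereby triples. In (S3), all covered vertices are attached to $p$.

The module of a cap is placed in the top corner of the frame of the cell. The module of a dart, of size $s$, is placed with its base on the base line $y=y_0$ of the frame of the cell, and with $d$ vertically above $a$. To see that it fits, let $Z$ be the amount by which each lower edge was stretched. Then $s+y_0\le Z$, because $y_0$ is at most the value of $\sigma$ before the step and the base weight $s$ is unused. The top corner of the module has $\xi\ge\xi(a)-s-y_0/2\ge\xi(a)-Z$ and, likewise, $\eta\le\eta(a)+Z$. By~\eqref{eq:contour}, it lies in the frame of the cell.

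We need one more operation. A \emph{left lift} by $w$ moves $p$ alone by $(-w,w)$ and stretches $(z_0,p)$ by $w$. A \emph{right lift} moves $p$ alone by $(w,w)$ and stretches $(p,z_h)$ by $w$. Lifts preserve~\eqref{eq:contour} and Property~\ref{pr:safe}, and $l,r,t$ still end up as the corners of a frame of size $\sigma$. After (S4), we do the following.
\begin{enumerate}[label=(S\arabic*),start=5]
\item If the step has a non-plain cell, choose a \emph{target} cell. If one of the cells contains a kite of $H^\circ$ through $p$, take that cell. Otherwise take any cell that is not a hole, which exists by~\ref{c1}. Use one lift to bring $p$ vertically above $a$ for a kite cell, onto the axis of the module for a cap or dart, or onto the axis of the frame for a plain cell. The lift is by at most $2\sigma$, so the budget at most triples.
\item If $p$ is the corner $c$ of a later kite cell or dart, make one left and one right lift, each by $25$ times the budget before these two lifts. This preserves the alignment of (S5) and multiplies the budget by $51$.
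\end{enumerate}

\smallskip\noindent{\bfseries Proof of (U1).}
Property~\ref{pr:safe} and induction handle all faces except the kites of kite cells and darts. Consider such a cell, say with left corner $b$. Let $Z_1$ be the amount by which each of its lower edges was stretched, and let $Z_0$ be the budget just before (S6) was applied to $c$. Both are at least $12n$, because $m(a)=m(c)=n$.

Before the vertices are moved, we have $x(a)-x(b)\ge2Z_1$ and $x(c)-x(a)\le18Z_1$. Indeed, in case (i) of~\ref{c2} the latter difference is at most $4Z_1$ and does not change after (S1). In case (ii), the cell is the last one of its step and (S6) is not applied to $p$, so the step ends with a budget of at most $9Z_1$. The only later stretch that separates $a$ from $c$ is the base weight of a cap, which is included in this budget. Moreover, $y(b)\ge-2n$, $y(a)\le Z_0$, and $y(c)\ge50Z_0$. After the vertices are moved, we therefore have
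\[
\frac{y(a)-y(b)}{x(a)-x(b)}\le\frac{2Z_0}{Z_1}<\frac{48Z_0}{20Z_1}\le\frac{y(c)-y(a)}{x(c)-x(a)} .
\]
Also, $\xi$ and $\eta$ still increase along $b,a,c$, since their increments were at least $Z_1>2n$. So $a$ lies strictly below the line $bc$, and Lemma~\ref{le:frame}(b) applies as in the proof of Lemma~\ref{le:module}. For a dart, note that the moved vertex $d$ stays in the interior of the frame of its module, by (U1) for that module.

\smallskip\noindent{\bfseries Proof of (U2).}
The kite of a dart has the vertical diagonal $(a,d)$. By (S5), a kite cell has the vertical diagonal $(a,p)$. The kites inside modules are handled by induction and by the choice of the target. All these alignments persist, because the objects involved are attached to $p$.

Induction also handles the holes inside modules, except for those with top $p$ in a cell that is not the target. It remains to consider these holes and the holes among the cells of the step. Let $C$ be a non-plain cell, say to the left of the target, and let $q$ be its right corner. Then $q$ is covered and $m(q)=n$, so $x(p)\ge x(q)+3n$ by~\eqref{eq:contour} and (S2). If $C$ is a hole, its lower corners differ by at least $3n$ in $x$, by~\eqref{eq:contour}, and this difference never decreases. So $C$ is skew. If $C$ is a cap or dart, the lower corners of any hole in its content are inner vertices of the module. They lie to the left of $q$, and by induction they differ by at least $n$ in $x$. So these holes are skew as well.

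\smallskip\noindent{\bfseries Size.}
The budget grows by a factor of at most $3\cdot3\cdot51=459$ per non-plain cell. By induction, the size is at most $459^\nu\big(f+6\sum_vm(v)\big)$. Here $f\le2n$ counts the plain cells, kite cells, and holes, and $v$ ranges over the inner vertices of $H^\circ$. If $H$ is $H_0$ or the content of a hole, then each such $v$ of margin $n$ is on the boundary of a non-plain cell or is the vertex $d$ of a dart. Hence $\sum_vm(v)\le n+5\nu n$.
\end{proof}

We now fill the holes. Since a hole is skew, we can root its content at a different vertex and insert it by an affine map that keeps vertical lines vertical.

\begin{lemma}\label{le:vertical}
There are a number $\tau=2^{-O(k+1)}$ and a convex drawing of $H_0$ in the unit square such that every kite has a vertical diagonal, and the drawing stays convex if each vertex $v$ is moved by a distance of at most $\tau\,m(v)/n$.
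\end{lemma}
\begin{proof}
Let $\Delta$ be a triangle whose vertices have distinct $x$-coordinates. The vertical line through its middle vertex cuts it into two parts; let $\mu(\Delta)$ be the smaller of their areas. We fill such triangles recursively, starting with $H_0$ in the triangle $(0,0),(1,0),(1/2,1)$.

Suppose that $H$ is to be drawn in $\Delta$. Name the outer vertices so that $t$ is the middle vertex. This is a rooting: in a skew hole, $t$ is a lower corner, so the one outer edge that lies on a kite is incident to $t$. Take the upright module of Lemma~\ref{le:upright}, in the frame with corners $(\pm s,0)$ and $(0,s)$. Let $s'=s+3n$, and put
\[
l=(-\alpha s',-n),\qquad r=(\beta s',-n),\qquad t=(0,s+2n).
\]
Here $\min\{\alpha,\beta\}=1$, and $\alpha:\beta$ is the ratio of the horizontal distances from $t$ to $l$ and to $r$ in $\Delta$. Even if each of these three points is moved by up to $n$, they satisfy the hypothesis of (U1). So the drawing of $H^\circ$ stays convex when every vertex $v$, inner or outer, is moved by up to $m(v)$. All its kites have a vertical diagonal, and all its holes are skew. The middle vertex of a hole has margin $n$, so its vertical distance from the opposite side is at least $n$. Hence each hole has $\mu\ge n^2/2$.

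Map this drawing affinely onto $\Delta$. By the choice of $\alpha:\beta$, the map sends vertical lines to vertical lines. It maps a right triangle with legs of length $s'$ onto a triangle of area $\mu(\Delta)$ in the unit square. So its linear part has determinant $2\mu(\Delta)/s'^2$ and norm at most $2/s'$, and its smaller singular value is at least $\mu(\Delta)/s'$. Write $Q=s'/n=2^{O(\nu+1)}$. In the image, the faces of $H^\circ$ stay convex under moves of length $(\mu(\Delta)/Q)\,m(v)/n$, and each hole has $\mu\ge\mu(\Delta)/Q^2$. We now fill these holes in the same way.

By~\ref{c3}, the sum of $\nu+1$ over all skeletons that are filled in is at most $4k+1$. Thus the product of all factors $Q^2$ is $2^{O(k+1)}$. Every inner face of $H_0$ is a face of one of the graphs $H^\circ$, and the lemma follows.
\end{proof}

\begin{theorem}\label{th:rac}
Let $G$ be an IC-plane graph with $n$ vertices and $k$ crossings. One can compute in polynomial time an IC-planar straight-line RAC grid drawing of $G$ whose width and height are $O(n)\cdot2^{O(k)}$.
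\end{theorem}
\begin{proof}
Passing to $H_0$ changes $n$ by a constant factor. Take the drawing of Lemma~\ref{le:vertical}, and let $M=\lceil3/\tau\rceil$. Round each kite vertex $v$ to a nearest point $(i_v/M,j_v/M)$ with integers $0\le i_v,j_v\le M$, rounding equal coordinates equally.

Consider a kite with vertical diagonal $(a,d)$ and other diagonal $(b,c)$. Then $i_a=i_d$. Let $g=i_c-i_b$ and $h=j_c-j_b$. We have $g\ne0$, because $b$ and $c$ lie on opposite sides of the line $ad$, at distance at least $\tau$ from it. Let $\lambda$ be an integer nearest to $(j_d-j_a)M/g$, so that $|\lambda|\le M^2$. Define the integer points
\[
v^*=(M^3i_v,\,M^2j_v)\quad\text{for }v\in\{a,b,c\},\qquad d^*=a^*+\lambda\,(-h,\,gM).
\]
The vector $d^*-a^*$ is perpendicular to $c^*-b^*=(gM^3,hM^2)$. Moreover, $d^*$ differs from $(M^3i_d,M^2j_d)$ by at most $M^3$ horizontally and by at most $M^2/2$ vertically.

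Draw each kite vertex $v$ at $nv^*$. Draw each other vertex, originally at $(x,y)$, at a grid point nearest to $(nM^4x,nM^3y)$. After dividing the two coordinates by $nM^4$ and $nM^3$, each kite vertex is within $3/M\le\tau$ of its original position, and each other vertex is within $\tau/n$. So the drawing is convex. The diagonals of each kite are perpendicular, and the width and height are $O(nM^4)$.

All numbers in the construction have polynomially many bits. The upright modules have integer coordinates. In Lemma~\ref{le:vertical}, each level of the recursion multiplies the common denominator of the $x$-coordinates by $s'$. The new $y$-coordinates are combinations of three old ones, with coefficients determined by the module and the $x$-coordinates alone.
\end{proof}

\section{Area lower bounds}\label{se:lower}

A drawing is \emph{$\kappa$-restricted} if no edge crosses more than $\kappa$ edges with a common endpoint. This holds whenever each edge has at most $\kappa$ crossings. Every straight-line RAC drawing is $1$-restricted, since two adjacent edges crossing the same edge at right angles would overlap. Our graphs are based on nested triangles~\cite{dlt}. To control their drawings, we reinforce edges with paths of length two, as is done in~\cite{bdeklm,bbhnr}.

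\begin{theorem}\label{th:lower}
For all integers $j,\kappa\ge1$ and $k\ge0$, there is an IC-plane graph $G$ with $k$ crossings and at most $245\kappa(2j+k)$ vertices such that, for every $\theta\in(0,\pi/2]$, every $\kappa$-restricted straight-line grid drawing of its underlying graph with crossing resolution at least $\theta$ has area at least
\[
\frac{j^2}{8}\exp\Big(\frac{\lfloor k/4\rfloor\sin\theta}{16}\Big).
\]
\end{theorem}
\begin{proof}
Let $N=5(2j+k)$. Let $P$ be the graph on $v_0,\dots,v_{N-1}$ in which two vertices are adjacent if their indices differ by at most three. It is maximal planar. Each triangle $T_i=(v_i,v_{i+1},v_{i+2})$ has the vertices of smaller index on one side and those of larger index on the other.

Split the vertices into blocks of five consecutive ones. In each of the $k$ middle blocks $v_i,\dots,v_{i+4}$, add the edge $(v_i,v_{i+4})$, crossing $(v_{i+1},v_{i+3})$. We call these two edges \emph{partners}; they are the diagonals of the 4-cycle $(v_i,v_{i+1},v_{i+4},v_{i+3})$. The resulting graph $G_0$ is IC-plane, and it is symmetric under reversing the indices. To obtain $G$, add $15\kappa+1$ paths of length two alongside every uncrossed edge of $G_0$. Then $G$ has at most $49\kappa N$ vertices. Fix a drawing as in the statement.

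\smallskip\noindent{\bfseries Only partners cross in $G_0$.}
Suppose that two edges $e,f$ of $G_0$ cross and are not partners. We give each of them a \emph{support} and a bundle of $15\kappa+1$ edge-disjoint paths between its endpoints. For an edge without a partner, these are its two endpoints and its added paths. For an edge $(a,d)$ with partner $(b,c)$, the support is $\{a,b,d\}$ or $\{a,c,d\}$, and the bundle is obtained by concatenating the added paths along the two corresponding sides. The supports of $e$ and $f$ can be chosen disjoint, and then the two bundles share no vertex.

Each edge of a bundle has an endpoint in the support, so any edge crosses at most $3\kappa$ paths of a bundle. Choose a path of $e$ that is not crossed by $f$. With $e$, it forms a cycle of at most five edges. Hence some path of $f$ is not crossed by this cycle. We obtain two vertex-disjoint cycles that cross exactly once, which is impossible by parity.

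Thus $P$ is drawn without crossings. Since $P$ is maximal planar, each edge of $G_0-P$ crosses its partner. By symmetry, the outer face of $P$ has a vertex of index less than $N/2$. For all $i\ge N/2$, the vertices after $v_{i+2}$ then lie strictly inside $T_i$. Let $A_i$ be the area of $T_i$. This range of indices contains $\lfloor k/4\rfloor$ disjoint pairs of consecutive middle blocks, followed by the last $j$ blocks.

\smallskip\noindent{\bfseries Each pair of blocks increases the area.}
Shift the indices so that the pair is $v_0,\dots,v_9$. Let $D$ be the diameter of $T_0$, so that $A_0\le D^2/2$. Put $\delta_i=1-A_{i+1}/A_i$ and $\delta=\delta_0+\dots+\delta_6$. We claim that $\delta\ge(\sin\theta)/16$, and we may assume $\delta\le1/4$.

In $T_i$, the barycentric coordinate of $v_{i+3}$ with respect to $v_i$ is $1-\delta_i$. Hence $|v_iv_{i+3}|\le\delta_iD$. By the triangle inequality,
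\[
|v_0v_4|,\ |v_1v_3|\ \ge\ |v_0v_1|-\delta D
\qquad\text{and}\qquad
|v_5v_9|,\ |v_6v_8|\ \ge\ |v_0v_2|-\delta D .
\]
One of $|v_0v_1|$ and $|v_0v_2|$ is at least $D/2$. So in one of the two blocks, both partners have length at least $D/4$. They cross at an angle of at least $\theta$, so their convex hull has area at least $D^2(\sin\theta)/32\ge A_0(\sin\theta)/16$. This hull consists of two faces of $P$ that lie in $T_0$ and outside $T_7$. Its area is therefore at most $A_0-A_7\le\delta A_0$, which proves the claim. It follows that
\[
A_{10}\le A_7\le e^{-\delta}A_0\le e^{-(\sin\theta)/16}A_0 .
\]

\smallskip\noindent{\bfseries The last blocks have quadratic area.}
Return to the original indices, and let $A=A_{N-5j}$. Let $e_1,e_2$ be two side vectors of $T_{N-5j}$. By Minkowski's theorem, there is a non-zero linear form $\psi$ with integer coefficients such that $|\psi(e_1)|,|\psi(e_2)|\le\sqrt{2A}$. So the values of $\psi$ on this triangle span an interval of length at most $2\sqrt{2A}$. The triangle is the outermost of at least $j$ strictly nested triangles with integer vertices, so this interval has length at least $2j-1\ge j$. Hence $A\ge j^2/8$, and the theorem follows.
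\end{proof}

Let $A(n,k,\theta)$ be the smallest area within which every IC-plane graph with $n$ vertices and at most $k$ crossings has an IC-planar straight-line grid drawing of crossing resolution at least $\theta$, possibly with a different embedding.

\begin{corollary}\label{co:main}
There are constants $c,C>0$ such that, for all $n\ge1000$, $0\le k\le n/4$, and $0<\theta\le\pi/2$,
\[
c\,n^2\,2^{c\theta k}\ \le\ A(n,k,\theta)\ \le\ C\,n^2\,2^{C\theta k}.
\]
The same bounds hold if all $1$-restricted drawings are allowed. In particular, for $\theta=\pi/2$ they hold for arbitrary straight-line RAC grid drawings.
\end{corollary}
\begin{proof}
The upper bound is Theorem~\ref{th:small} for $\theta\le1/4$ and Theorem~\ref{th:rac} otherwise. For the lower bound, apply Theorem~\ref{th:lower} with $\kappa=1$, $j=\lfloor n/1000\rfloor$, and $\lfloor k/125\rfloor$ crossings, and add isolated vertices.
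\end{proof}

Some restriction on the crossings is necessary. A \emph{track layout} partitions the vertices into ordered independent sets, called tracks, such that no two edges between the same two tracks have their endpoints in opposite orders. Every 1-planar graph has bounded queue number~\cite{djmmuw}, and hence a layout with a bounded number of tracks~\cite{dpw}. Fix one grid point per track such that all pairs of these points span lines of distinct finite slopes. Scale the points by a large constant multiple of $n$, and put each track on consecutive grid points vertically above its point. Edges between the same two tracks do not cross, and the directions of any other two edges differ by at least a constant. This gives area $O(n^2)$ and constant crossing resolution, but an edge may be crossed many times.

\section{Open Problems}\label{se:open}

We close with three questions that our results leave open.

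\begin{description}
\item[Problem 1.] Determine the constant in the exponent of $A(n,k,\theta)$, in particular for right angles. We did not try to optimize it in either bound.

\item[Problem 2.] Suppose that edges may be crossed arbitrarily often. Then some constant angle is attainable in quadratic area, while right angles may require exponential area. For which $\theta<\pi/2$ do all IC-planar graphs have straight-line drawings with crossing resolution at least $\theta$ in polynomial area?

\item[Problem 3.] Can the drawings of Theorems~\ref{th:small} and~\ref{th:rac} be computed with $O(n)$ arithmetic operations? Do the same area bounds hold if a given straight-line drawable embedding must be preserved, as in~\cite{clwz}?
\end{description}

\end{document}
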